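\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\hH}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\can}{\mathrm{can}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jc}{j^{\mathsf c}}

\begin{document}

\title[Cleft extensions and surjectivity of the canonical map]{Cleft extensions of Hopf algebroids and surjectivity of the canonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm and Brzezi\'nski characterised cleft extensions of a Hopf algebroid as Galois extensions with the normal basis property. It is shown that, for every Hopf algebroid, the normal basis is needed for one of the two coactions only, and that the Galois condition can be replaced by the requirement that a single Hopf module be generated by its coinvariants. For a bijective antipode this requirement means that the canonical map is surjective. The main result is a converse: a Hopf algebra over a field has a bijective antipode if and only if all its extensions with a normal basis and a surjective canonical map are cleft. In particular, Schneider's theorem fails for every Hopf algebra over a field whose antipode is not bijective.
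\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Doi and Takeuchi \cite[Theorem~9]{DT}, an extension $B\subseteq A$ by a Hopf algebra $H$ is cleft precisely when $A\simeq B\ot H$ as a left $B$-module and a right comodule, and the canonical map $A\ot_BA\to A\ot H$ is bijective. B\"ohm and Brzezi\'nski extended this characterisation to Hopf algebroids \cite[Theorem~3.12]{BB}. It was later generalised to bicomodules of pure coring extensions by B\"ohm and Vercruysse \cite{BV}, and to Hopf algebroids without antipodes by Han and Schauenburg \cite{HS1}, \cite{HS2}. These generalisations enlarge the class of symmetries and retain the Galois condition.

The two halves of that condition are of unequal difficulty. Surjectivity of the canonical map can be tested on algebra generators of $H$, whereas injectivity is usually hard to verify. For a Hopf algebra over a field with a \emph{bijective} antipode, Schneider's theorem \cite[Theorem~I]{Schn} shows that surjectivity suffices whenever $A$ is an injective comodule, hence whenever it has a normal basis. Schauenburg and Schneider \cite{SS} gave another proof, and Ardizzoni, B\"ohm and Menini \cite{ABM} proved a version for Hopf algebroids in which a lifted canonical map is assumed to split over the base. Both again assume a bijective antipode. The characterisation of cleft extensions, on the other hand, holds for every antipode. One would therefore like to have the statement
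\begin{equation}\tag{$*$}
\begin{gathered}
\text{an extension is cleft if and only if it has the normal}\\
\text{basis property and its canonical map is surjective.}
\end{gathered}
\end{equation}

The aim of this paper is to find how far $(*)$ is true. In Theorem~\ref{thm:cleft} we strengthen \cite[Theorem~3.12]{BB} for all Hopf algebroids, with no flatness, purity or splitting hypothesis. The coaction of the left bialgebroid need not be given, and the Galois condition is replaced by a surjectivity condition on the Hopf module $H\ot_RA$. If the antipode is bijective, this condition reduces to the one in $(*)$.

Our main result, Theorem~\ref{thm:main}, shows that $(*)$ is false in general and determines its exact range among Hopf algebras. A Hopf algebra over a field, or more generally a flat Hopf algebra over a noetherian ring, satisfies $(*)$ \emph{if and only if} its antipode is bijective. Thus each Hopf algebra with a non-bijective antipode, such as those of Takeuchi \cite{Tak} and Schauenburg \cite{Scha}, has an extension with a normal basis whose canonical map is surjective but not injective. It follows that bijectivity of the antipode is necessary in Schneider's theorem and in \cite[Lemma~3.11]{BB} (Corollary~\ref{cor:list}). On the other hand, over a field $(*)$ holds for every Hopf algebra if the coinvariants are finite-dimensional (Proposition~\ref{prop:fd}). We do not know whether $(*)$ forces bijectivity of the antipode for Hopf algebroids over arbitrary base algebras.

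The extensions in Theorem~\ref{thm:main} are obtained as follows. A non-bijective antipode yields a module algebra with an idempotent which generates a proper ideal, but generates the whole smash product. The universal module algebra of this kind is quasi-free in the sense of Schelter \cite{Sche} and Cuntz and Quillen \cite{CQ}. Hence the corner of the smash product cut out by the idempotent is projective over its coinvariants, and Eilenberg's swindle provides a normal basis for an infinite matrix algebra over this corner.

\medskip
\noindent\textbf{Notation.} Algebras are associative and unital over a commutative ring $k$, and unadorned $\ot$ and $\Hom$ are over $k$. The direct sum of copies of $N$ indexed by a set $J$ is denoted by $N^{(J)}$. Statement numbers in \cite{BB} refer to the corrected arXiv version.

\section{Preliminaries}

\subsection{Hopf algebroids}
We follow \cite[Section~2]{BB}. A Hopf algebroid $\hH$ consists of a left bialgebroid $\hH_L=(H,L,s_L,t_L,\gamma_L,\pi_L)$, a compatible right bialgebroid $\hH_R=(H,R,s_R,t_R,\gamma_R,\pi_R)$ and an antipode $S$, which need not be bijective. The underlying corings have the bimodule structures $l\cdot h\cdot l'=s_L(l)t_L(l')h$ and $r\cdot h\cdot r'=hs_R(r')t_R(r)$. We write $\gamma_L(h)=h_{(1)}\ot_Lh_{(2)}$ and $\gamma_R(h)=h^{(1)}\ot_Rh^{(2)}$. The antipode satisfies
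\begin{gather}
S(t_L(l)ht_R(r))=s_R(r)S(h)s_L(l),\label{eq:Slin}\\
S(h_{(1)})h_{(2)}=s_R\pi_R(h),\qquad h^{(1)}S(h^{(2)})=s_L\pi_L(h).\label{eq:S}
\end{gather}

\subsection{Comodules}
A right $\hH_R$-comodule $M$, with coaction $\varrho(m)=m^{[0]}\ot_Rm^{[1]}$, is canonically an $R$-bimodule, and colinear maps are $R$-bilinear. The regular comodule $H$ is a bimodule through $s_R$ on both sides. The tensor product over $R$ of two comodules, with the diagonal coaction, is denoted by $M\odot N$. The coinvariants $M^{\co}$ are the elements with $\varrho(m)=m\ot_R1$.

A right \emph{$\hH$-comodule} has in addition an $\hH_L$-coaction $\lambda(m)=m_{[0]}\ot_Lm_{[1]}$, and each coaction is colinear for the other:
\begin{equation}\label{eq:comp}
(M\ot_R\gamma_L)\varrho=(\varrho\ot_LH)\lambda,\qquad
(M\ot_L\gamma_R)\lambda=(\lambda\ot_RH)\varrho .
\end{equation}
The right $L$-action is then $ml=\pi_R(t_L(l))m$, and
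\begin{equation}\label{eq:lin}
\varrho(ml)=m^{[0]}\ot_Rt_L(l)m^{[1]},\qquad \lambda(mr)=m_{[0]}\ot_Lm_{[1]}s_R(r).
\end{equation}
The $\hH$-comodules form a monoidal category under $\odot$, and elements of $M^{\co}$ are coinvariant for $\lambda$ too \cite[Theorem~2.7 and Proposition~2.4]{BB}.

\subsection{Cleft extensions}
If $A$ is an algebra in the category of $\hH$-comodules and $B=A^{\co}$, then $B\subseteq A$ is an \emph{$\hH$-extension}. It is \emph{Galois} if
\[
\can:A\ot_BA\to A\ot_RH,\qquad a\ot_Ba'\mapsto aa'^{[0]}\ot_Ra'^{[1]},
\]
is bijective. It is \emph{cleft} if $B$ is an $L$-ring and there is a left $L$-linear $\hH$-colinear map $j:H\to A$ with a convolution inverse $\jc$. This is an $R$-$L$ bimodule map such that $\jc(h_{(1)})j(h_{(2)})=\eta_R\pi_R(h)$ and $j(h^{(1)})\jc(h^{(2)})=\eta_L\pi_L(h)$, where $\eta_R$ and $\eta_L$ are the unit maps.

\begin{theorem}[{\cite[Theorem~3.12]{BB}}]\label{thm:BB}
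An $\hH$-extension $B\subseteq A$ is cleft if and only if it is Galois and, for an $L$-ring structure on $B$, $A\simeq B\ot_LH$ as left $B$-modules and right $\hH$-comodules.
\end{theorem}

A \emph{Hopf module} is a right $A$-module in the category of $\hH$-comodules. For an $\hH$-comodule $Y$, $Y\odot A$ is a Hopf module, and a colinear map $g$ from $Y$ to a Hopf module extends to the morphism $\hat g(y\odot a)=g(y)a$. Both $A\ot_BA$ and $A\ot_RH$ are Hopf modules, with the coactions on the second factor and with $(a\ot_Rh)a'=aa'^{[0]}\ot_Rha'^{[1]}$, and $\can$ is a morphism. So is the entwining map
\begin{equation}\label{eq:psi}
H\odot A\to A\ot_RH,\qquad h\odot a\mapsto a^{[0]}\ot_Rha^{[1]}.
\end{equation}
It is bijective if $S$ is bijective \cite[Lemma~4.1]{Bo}.

\section{Extensions with the normal basis property}

In this section $\hH$ is an arbitrary Hopf algebroid. Our first task is to remove the second coaction from the hypotheses of Theorem~\ref{thm:BB}. The map $\alpha_M$ below is the Hopf--Galois map of a comodule, studied by Chemla \cite{Ch} and used in \cite{HS2}. The last assertion of the lemma appears in \cite[Theorem~2.5]{BB} under a purity hypothesis.

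\begin{lemma}\label{lem:beta}
For every $\hH$-comodule $M$, the map
\[
\beta_M:M\ot_LH\to M\odot H,\qquad m\ot_Lh\mapsto m^{[0]}\odot S(m^{[1]})h,
\]
is an $\hH_R$-colinear bijection, where the domain has the coaction $M\ot_L\gamma_R$, and $\beta_M(\lambda(m))=m\odot1$. Every $\hH_R$-colinear map between $\hH$-comodules is $\hH$-colinear.
\end{lemma}

\begin{proof}
Put $\alpha_M(m\odot h)=m_{[0]}\ot_Lm_{[1]}h$. Both maps are well defined by \eqref{eq:Slin} and \eqref{eq:lin}. By \eqref{eq:comp} and \eqref{eq:S},
\begin{align*}
\alpha_M\beta_M(m\ot_Lh)&=m_{[0]}\ot_Lm_{[1]}{}^{(1)}S(m_{[1]}{}^{(2)})h=m\ot_Lh,\\
\beta_M\alpha_M(m\odot h)&=m^{[0]}\odot S(m^{[1]}{}_{(1)})m^{[1]}{}_{(2)}h=m\odot h.
\end{align*}
The second identity in \eqref{eq:comp} and the multiplicativity of $\gamma_R$ show that $\alpha_M$ is $\hH_R$-colinear, and $\alpha_M(m\odot1)=\lambda(m)$.

An $\hH_R$-colinear map $f:M\to N$ is left $R$-linear, hence right $L$-linear, and $\beta_N(f\ot_LH)=(f\odot H)\beta_M$. Since $\lambda(m)=\beta_M^{-1}(m\odot1)$, it commutes with the $\hH_L$-coactions.
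\end{proof}

\begin{definition}
A right $\hH_R$-comodule algebra $A$ with coinvariants $B$ has the \emph{normal basis property} if, for an $L$-ring structure on $B$, there is an isomorphism $\nu:B\ot_LH\to A$ of left $B$-modules and right $\hH_R$-comodules.
\end{definition}

\begin{lemma}\label{lem:nb}
If $A$ has the normal basis property, then there is a unique $\hH_L$-coaction making $B\subseteq A$ an $\hH$-extension. The map $\nu$ is $\hH$-colinear, and there is a colinear map $j:H\to A$ with $j(1)=1$.
\end{lemma}

\begin{proof}
Transporting $B\ot_L\gamma_L$ along $\nu$ makes $A$ an $\hH$-comodule. By Lemma~\ref{lem:beta}, this coaction is unique, and the unit $R\to A$ and the product $A\odot A\to A$ are $\hH$-colinear. The element $\nu^{-1}(1)$ is coinvariant for $B\ot_L\gamma_L$. Applying $B\ot_L\pi_L\ot_LH$ to this statement gives $\nu^{-1}(1)=b\ot_L1$ for some $b\in B$. Take $j(h)=\nu(b\ot_Lh)$.
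\end{proof}

The next proof uses Doi's averaging by a total integral \cite{Doi}. Kernels need not be comodules in this generality, so we argue with elements.

\begin{proposition}\label{prop:gen}
Let $B\subseteq A$ be an $\hH$-extension with a colinear map $j:H\to A$ such that $j(1)=1$. The following statements are equivalent, and they imply that the extension is Galois.
\begin{enumerate}
\item[(a)] $H\odot A=(H\odot A)^{\co}A$.
\item[(b)] $M=M^{\co}A$ for every Hopf module $M$.
\item[(c)] Every non-zero Hopf module has a non-zero coinvariant.
\end{enumerate}
\end{proposition}

\begin{proof}
For a Hopf module $M$, consider the composite of colinear maps
\begin{equation}\label{eq:Theta}
\Theta:M\ot_LH\xrightarrow{\ \beta_M\ }M\odot H\xrightarrow{M\odot j}M\odot A\longrightarrow M.
\end{equation}
It is natural in $M$, and $\Theta\lambda=\mathrm{id}$ by Lemma~\ref{lem:beta}. For $m\in M$, the map $g_m=\Theta(m\ot_L-):H\to M$ is colinear. In particular $E(m)=g_m(1)$ is coinvariant, and $E(m)=m$ for $m\in M^{\co}$.

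Assume (a). We claim that, for every surjective morphism $f:M\to N$ of Hopf modules,
\begin{equation}\label{eq:ker}
\ker f=(\ker f\cap M^{\co})A.
\end{equation}
Take $x\in\ker f$. Then $(f\ot_LH)\lambda(x)=0$. By the right exactness of $-\ot_LH$, we can write $\lambda(x)=\sum_i x_i\ot_Lh_i$ with $x_i\in\ker f$. Hence $x=\sum_i\hat g_{x_i}(h_i\odot1)$. By naturality, $f\hat g_{x_i}=\hat g_{f(x_i)}=0$. Thus $\hat g_{x_i}$ is an $A$-linear map taking the coinvariants of $H\odot A$ into $\ker f\cap M^{\co}$, and (a) yields \eqref{eq:ker}.

The case $N=0$ is (b), and (b) implies (c). Assume (c) and put $M=H\odot A$. The quotient $M/M^{\co}A$ is a Hopf module, being the cokernel of a morphism from a sum of copies of $A$. If the class $\bar m$ is coinvariant, then $\bar m=E(\bar m)=\overline{E(m)}=0$. So the quotient vanishes, which is (a).

Finally, assume these conditions. The counit property of $\pi_R$ gives $(A\ot_RH)^{\co}=A\ot_R1$, so $\can$ is surjective by (b). Since $E(a\ot_Ba')=aE(a')\ot_B1$, the coinvariants of $A\ot_BA$ have the form $a\ot_B1$. On them $\can$ is injective. By \eqref{eq:ker}, $\ker\can=0$.
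\end{proof}

\begin{theorem}\label{thm:cleft}
Let $\hH$ be a Hopf algebroid and $A$ a right $\hH_R$-comodule algebra with coinvariants $B$. The following statements are equivalent.
\begin{enumerate}
\item For a necessarily unique $\hH_L$-coaction, $B\subseteq A$ is an $\hH$-cleft extension.
\item $A$ has the normal basis property and $\can$ is bijective.
\item $A$ has the normal basis property and $H\odot A$ is generated by its coinvariants as an $A$-module.
\item $A$ has the normal basis property and every non-zero Hopf module has a non-zero coinvariant.
\end{enumerate}
If the antipode is bijective, they are also equivalent to:
\begin{enumerate}
\item[(5)] $A$ has the normal basis property and $\can$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence (1) $\Leftrightarrow$ (2) follows from Theorem~\ref{thm:BB} and Lemma~\ref{lem:nb}. The implications (4) $\Rightarrow$ (3) $\Rightarrow$ (2) follow from Lemma~\ref{lem:nb} and Proposition~\ref{prop:gen}.

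(1) $\Rightarrow$ (4) Let $j$ be a cleaving map. By \cite[Lemmas~3.7 and 3.8]{BB}, $\jc(t_R(r)h)=\jc(h)\eta_R(r)$ and $\varrho(\jc(h))=\jc(h_{(2)})\ot_RS(h_{(1)})$. For an element $m$ of a Hopf module we obtain, as in \cite[Lemma~3.10]{BB},
\[
\varrho\big(m^{[0]}\jc(m^{[1]})\big)=m^{[0]}\jc(m^{[1]}{}_{(2)})\ot_Rs_L\pi_L(m^{[1]}{}_{(1)})=m^{[0]}\jc(m^{[1]})\ot_R1.
\]
The first equality uses the compatibility of the two coproducts and \eqref{eq:S}, and the second uses $s_L=t_R\pi_Rs_L$. By \eqref{eq:comp}, $m=m_{[0]}{}^{[0]}\jc(m_{[0]}{}^{[1]})j(m_{[1]})$. Hence the Hopf module is generated by its coinvariants.

Clearly (2) implies (5). Under (5), $A\ot_RH$ is generated by its coinvariants $A\ot_R1$. If $S$ is bijective, the isomorphism \eqref{eq:psi} gives (3).
\end{proof}

\section{Hopf algebras with a non-bijective antipode}

The aim of this section is to show that condition (5) of Theorem~\ref{thm:cleft} is strictly weaker than cleftness whenever the antipode of a Hopf algebra is not bijective.

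\medskip
\noindent\textbf{Convention.} Until Theorem~\ref{thm:main}, $k$ is an algebraically closed field and $H$ is a Hopf algebra over $k$, with counit $\eps$ and coradical $H_0$, whose antipode $S$ is not bijective.
\medskip

We use Takeuchi's lemma \cite[Lemma~5.2.10]{Mo}: a linear map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is. The same holds for left invertibility. Indeed, if $g$ is a linear extension of a left inverse of the restriction of $f$, then $g*f$ is invertible.

A right comodule $W$ with a finite basis $x_a$ has a matrix $w$ over $H$, given by $x_b\mapsto\sum_ax_a\ot w_{ab}$, and $w^{-1}=S(w)$. The dual comodule $W^*$ has the matrix $S(w)^t$. If $W$ is simple, the entries of $w$ form a basis of a simple subcoalgebra, and all simple subcoalgebras arise in this way. The first lemma is close in spirit to Chirv\u{a}situ's result \cite{Chi} that an antipode is surjective once its image contains the coradical.

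\begin{lemma}\label{lem:V}
There is a simple right comodule $V$ such that $(W\odot V)^{\co}=0$ for all finite-dimensional right comodules $W$.
\end{lemma}

\begin{proof}
A scalar matrix $F$ defines a colinear map $W\to W'$ if and only if $w'F=Fw$. This is equivalent to $FS(w)=S(w')F$, that is, to colinearity of $F^t:W'^*\to W^*$. Thus the exact functor $(-)^*$ is fully faithful. Similarly, a coinvariant of $W\odot V$ is a scalar matrix $F$ with $wFv^t=F$, that is, with $vF^t=F^tS(w)^t$. So it is the same as a colinear map $W^*\to V$.

Suppose that the lemma fails, so that every simple comodule is a quotient of a dual. Let $W$ be simple and let $V$ be a simple subcomodule of $W^*$. A composite $W'^*\twoheadrightarrow V\subseteq W^*$ is dual to a non-zero, hence injective, map $W\to W'$. It is therefore surjective, and $W^*=V$ is simple. By exactness, all composition factors of duals are duals. Consequently every simple comodule has a matrix of the form $v=S(w)^t$, and $v^t=w^{-1}$ is invertible.

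This says that the identity map $H^{\mathrm{cop}}\to H$ is convolution invertible on every simple subcoalgebra. By Takeuchi's lemma there is a linear map $T$ with $T(h_{(2)})h_{(1)}=\eps(h)1$. Applying $S$ gives $S*ST=\eps1$, and substituting $S(h)$ for $h$ gives $TS*S=\eps1$. Hence $ST=TS=\mathrm{id}$, a contradiction.
\end{proof}

Fix such a comodule $V$, with an $n\times n$ matrix $v$. It is non-trivial, as one sees by taking $W=k$. For an element $b$ of a left $H$-module algebra, let $v\cdot b$ be the matrix with entries $v_{ij}\cdot b$. For any algebra $Y$, the convolution algebra $\Hom(H,Y)$ is a left $H$-module algebra by $(h\cdot f)(x)=f(xh)$, and evaluation at $1$ is an algebra map to $Y$.

Decompose the right comodule $H$ as the direct sum of an injective hull of $k1$ and a complement $H'$. Let $q$ be the projection onto $H'$, and put $e_0=\eps q$. Then $e_0$ is a convolution idempotent and
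\begin{equation}\label{eq:q}
q(h)=e_0(h_{(1)})h_{(2)},\qquad q(1)=0.
\end{equation}
On every simple subcoalgebra other than $k1$, the map $q$ is the identity. Hence $H'\neq0$, while $H'^{\co}=0$.

Choose a non-zero vector space $U$ with an injective linear map $\iota:H\ot U\to U$, and put $D=\End(U)$. We regard $e_0$ as an element of $\Hom(H,D)$ and define $z_0\in\Hom(H,D)$ by $z_0(h)=\iota(h\ot-)$.

\begin{lemma}\label{lem:model}
The matrix $v\cdot(e_0*z_0)$ has a left inverse $X_0$ in $M_n(\Hom(H,D))$.
\end{lemma}

\begin{proof}
Put $f=e_0*z_0$. For a right comodule $Y$, consider the operator
\[
f_Y(y\ot u)=y_{[0]}\ot f(y_{[1]})u=y_{[0]}\ot\iota(q(y_{[1]})\ot u)
\]
on $Y\ot U$. The map $y\mapsto y_{[0]}\ot q(y_{[1]})$ is colinear, and it is injective on every non-trivial simple subcomodule. If $Y^{\co}=0$, it is therefore injective, and so is $f_Y$.

View $v\cdot f$ as an element of $\Hom(H,M_n(D))$. Let $C$ be the subcoalgebra spanned by the matrix $w$ of a simple comodule $W$. Evaluation at $w$ identifies the algebra $\Hom(C,M_n(D))$ with $\End(W\ot V\ot U)$. It takes the restriction of $v\cdot f$ to the matrix $(f(w_{ab}v_{ij}))$, which is $f_{W\odot V}$. This operator is injective by Lemma~\ref{lem:V}, hence left invertible. Now apply Takeuchi's lemma.
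\end{proof}

\begin{definition}
Let $\Lambda$ be the universal left $H$-module algebra with generators $e$, $z$, $p$ and $X_{ij}$, for $1\le i,j\le n$, and relations
\begin{equation}\label{eq:rel}
e^2=e,\qquad X\,\big(v\cdot(ez)\big)=1\quad\text{in }M_n(\Lambda).
\end{equation}
\end{definition}

As an algebra, $\Lambda$ is generated by symbols $h\cdot g$, linear in $h\in H$, where $g$ runs through the generators. The relations are the $H$-translates of \eqref{eq:rel}, and none of them involves $p$. By Lemma~\ref{lem:model}, the assignment $(e,z,p,X)\mapsto(e_0,z_0,0,X_0)$ defines a module algebra map $\Lambda\to\Hom(H,D)$. Evaluating at $1$, we obtain an algebra map $\Lambda\to D$. In the resulting left $\Lambda$-module $U$,
\begin{equation}\label{eq:U}
(h\cdot e)u=e_0(h)u,\qquad (h\cdot p)u=0,\qquad\text{and in particular}\quad eU=0.
\end{equation}

\begin{lemma}\label{lem:proj}
The left $e\Lambda e$-module $e\Lambda$ is projective.
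\end{lemma}

\begin{proof}
Let $N$ be a square-zero ideal of an algebra $Y$, and let $f:\Lambda\to Y/N$ be an algebra map. Then $b\mapsto(h\mapsto f(h\cdot b))$ is a module algebra map $\Lambda\to\Hom(H,Y/N)$. The map $\Hom(H,Y)\to\Hom(H,Y/N)$ is surjective with a square-zero kernel. Lift the image of $e$ to an idempotent $e'$, and lift the images of the other generators arbitrarily to $z'$, $p'$, $X'$. Then $X'(v\cdot(e'z'))=1+Z$, where $Z$ has entries in the kernel. After $X'$ is replaced by $(1-Z)X'$, the relations \eqref{eq:rel} hold. We obtain a module algebra map $\Lambda\to\Hom(H,Y)$, and evaluation at $1$ gives a lift of $f$ to $Y$.

Thus all square-zero extensions of $\Lambda$ split, so its second Hochschild cohomology vanishes for all bimodules (cf.\ \cite{CQ}). Since $\mathrm{Ext}^2_\Lambda(M,M')\simeq HH^2(\Lambda,\Hom(M,M'))$, all left ideals of $\Lambda$ are projective. The ideal $\Lambda e\Lambda$ is a quotient of some $(\Lambda e)^{(J)}$, hence a direct summand. Multiplying by $e$, we see that $e\Lambda$ is a direct summand of $(e\Lambda e)^{(J)}$.
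\end{proof}

Let $\Lambda\#H$ be the smash product, in which $hb=(h_{(1)}\cdot b)h_{(2)}$. Its corner $A_e=e(\Lambda\#H)e$ is a comodule algebra with unit $e$ and coinvariants $B_e=e\Lambda e$.

\begin{lemma}\label{lem:corner}
\leavevmode
\begin{enumerate}
\item There is an element $y\in\Lambda\#H$ with $yez=1$.
\item The canonical map of $B_e\subseteq A_e$ is surjective.
\item There is a non-zero Hopf module $M_e$ over $A_e$ with $M_e^{\co}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $M_n(\Lambda\#H)$ we have $vb=(v\cdot b)v$ for $b\in\Lambda$. By \eqref{eq:rel},
\[
S(v)Xv\,ez=S(v)X\big(v\cdot(ez)\big)v=1.
\]
Let $y$ be the $(1,1)$ entry of $S(v)Xv$.

(2) The image of $\can$ is a left $A_e$-submodule, and it contains
\[
\can\big(eS(h_{(1)})ye\ot_{B_e}ezh_{(2)}e\big)=eS(h_{(1)})h_{(2)}e\ot h_{(3)}=e\ot h.
\]

(3) The map $\Lambda\to D$ makes $D\ot_\Lambda(\Lambda\#H)=D\ot H$ a Hopf module over $\Lambda\#H$. By \eqref{eq:U} and \eqref{eq:q}, $(d\ot h)e=d\ot q(h)$. Hence $M_e=(D\ot H)e=D\ot H'$ has the required properties.
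\end{proof}

The next lemma supplies the normal basis. The free generator $p$ was introduced for its proof.

\begin{lemma}\label{lem:swindle}
For some infinite set $J$, $A_e^{(J)}\simeq B_e^{(J)}\ot H$ as left $B_e$-modules and right $H$-comodules.
\end{lemma}

\begin{proof}
All direct summands in this proof are taken as left $B_e$-modules and right comodules. Right multiplication by $e$ exhibits $A_e$ as a direct summand of $e(\Lambda\#H)=e\Lambda\ot H$. By Lemma~\ref{lem:proj}, it is a direct summand of $B_e^{(J)}\ot H$ for some infinite $J$.

We now show that $B_e\ot H$ is a direct summand of $A_e\oplus A_e$. Choose $u\in U$ and $\theta\in U^*$ with $\theta(u)=1$. In the left $\Lambda$-module $\Lambda e\oplus U$, alter the action of each $h\cdot p$ by adding the operator
\[
(x,u')\mapsto\big(\eps(h)\theta(u')e,\,0\big).
\]
The result is again a $\Lambda$-module, because $p$ occurs in no relation. Multiplication by $e$ maps it into $B_e\oplus0$. Hence $\phi(x)=x(0,u)$ defines a left $B_e$-linear map $\phi:e\Lambda\to B_e$. By \eqref{eq:U},
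\begin{equation}\label{eq:phi}
\phi\big(ep(h\cdot e)\big)=e_0(h)e.
\end{equation}
Consider the $B_e$-linear colinear maps
\begin{align*}
\sigma&:B_e\ot H\to A_e\oplus A_e,& b\ot h&\mapsto\big(bphe,\ b(h-q(h))e\big),\\
\tau&:(e\Lambda\ot H)^{\oplus2}\to B_e\ot H,& (x\ot h,\ x'\ot h')&\mapsto\phi(x)\ot h+x'e\ot h'.
\end{align*}
Writing $\bar h=h-q(h)$, we find from \eqref{eq:phi} and \eqref{eq:q} that
\[
\tau\sigma(b\ot h)=b\ot q(h)+b(\bar h_{(1)}\cdot e)e\ot\bar h_{(2)}.
\]
This equals $b\ot h$ if $h=1$, and also if $h$ lies in a simple subcoalgebra other than $k1$. So $\tau\sigma$ is the identity on the socle $B_e\ot H_0$ of the injective comodule $B_e\ot H$. It is therefore injective, and its image is a direct summand containing the socle. Hence $\tau\sigma$ is bijective and $\sigma$ splits.

It follows that each of $P=A_e^{(J)}$ and $Q=B_e^{(J)}\ot H$ is a direct summand of the other. If $Q\simeq P\oplus P'$, then
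\[
Q\simeq Q^{(\mathbb N)}\simeq P^{(\mathbb N)}\oplus P'^{(\mathbb N)}\simeq P\oplus Q.
\]
By symmetry $P\simeq P\oplus Q$, and so $P\simeq Q$.
\end{proof}

We now drop the convention and state the main result.

\begin{theorem}\label{thm:main}
Let $H$ be a Hopf algebra over a field or, more generally, a flat Hopf algebra over a commutative noetherian ring $k$. The following statements are equivalent.
\begin{enumerate}
\item The antipode of $H$ is bijective.
\item Every $H$-extension with the normal basis property and a surjective canonical map is cleft.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is contained in Theorem~\ref{thm:cleft}. Assume that $S$ is not bijective. We construct an extension with the normal basis property whose canonical map is surjective but not injective. It is not cleft, by Theorem~\ref{thm:BB}.

Suppose first that $k$ is an algebraically closed field, and take $J$ as in Lemma~\ref{lem:swindle}. Let $B$ be the algebra of row-finite $J\times J$ matrices over $B_e$. Let $N$ be a left $B_e$-module with a $B_e$-linear right $H$-coaction. Denote by $\mathcal F(N)$ the space of families $(n_r)_{r\in J}$ in $N$ for which there is a finite-dimensional subcoalgebra $C$ with $\varrho(n_r)\in N\ot C$ for all $r$. It is a right comodule under the entrywise coaction, and a left $B$-module by $(bn)_r=\sum_sb_{rs}n_s$. Both structures are functorial in $N$.

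The space $A=\mathcal F(A_e^{(J)})$ consists of the row-finite matrices over $A_e$ whose entries have their coefficients in a common finite-dimensional subcoalgebra. The product of two such subcoalgebras is again one. Thus $A$ is a comodule algebra under matrix multiplication, and $A^{\co}=B$. Since $\mathcal F(B_e^{(J)}\ot H)=B\ot H$, Lemma~\ref{lem:swindle} shows that $A$ has the normal basis property.

The diagonal embedding $A_e\to A$ is a unital map of comodule algebras. By Lemma~\ref{lem:corner}(2), the image of the canonical map of $A$ contains $1\ot H$, so this map is surjective. The space $M_e^{(J)}$ of finitely supported rows is a non-zero Hopf module over $A$ without non-zero coinvariants. By Theorem~\ref{thm:cleft}, the canonical map is not injective.

Now let $k$ be noetherian. Call a $k$-module $N$ \emph{good} if $N\ot S$ is bijective. Directed unions of good modules are good. As $H$ is flat, if two terms of a short exact sequence are good, then so is the third. Every finitely generated module has a finite filtration with quotients $k/\mathfrak p$, for primes $\mathfrak p$. Since $k$ is not good, there is a prime $\mathfrak p$ maximal among those for which $k/\mathfrak p$ is not good. All torsion modules over $k/\mathfrak p$ are then good, so the fraction field of $k/\mathfrak p$ is not. Neither is its algebraic closure $K$.

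Apply the first part of the proof to the Hopf algebra $K\ot H$ over $K$. Since $A\ot_K(K\ot H)=A\ot H$, the resulting algebra is an $H$-comodule algebra with the same coinvariants, normal basis and canonical map.
\end{proof}

\section{Left invertible normal bases}

In this section $H$ is a Hopf algebra over a field. A \emph{normal basis} of an extension $B\subseteq A$ is a colinear map $j:H\to A$ for which $B\ot H\to A$, $b\ot h\mapsto bj(h)$, is bijective. We first express surjectivity of the canonical map in terms of $j$.

\begin{lemma}\label{lem:left}
Let $j$ be a normal basis. The canonical map is bijective if and only if $j$ is convolution invertible. It is surjective if and only if $j$ has a left convolution inverse.
\end{lemma}

\begin{proof}
The left $A$-linear colinear endomorphisms of $A\ot H$ are the maps $R_f(a\ot h)=af(h_{(1)})\ot h_{(2)}$, for $f\in\Hom(H,A)$, and $R_gR_f=R_{f*g}$. The normal basis identifies $A\ot_BA$ with $A\ot H$ and $\can$ with $R_j$. This proves the first assertion, and shows that $\can$ is surjective if $j$ is left invertible.

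Conversely, let $\can$ be surjective. Its kernel is a Hopf module. By Lemma~\ref{lem:nb}, the retraction \eqref{eq:Theta} is available, so the kernel is an injective comodule. Hence there is a colinear map $\ell:H\to A\ot H$ with $R_j\ell(h)=1\ot h$. It has the form $\ell(h)=f(h_{(1)})\ot h_{(2)}$, and then $f*j=\eps1$.
\end{proof}

\begin{corollary}\label{cor:list}
For a Hopf algebra $H$ over a field, the following statements are equivalent.
\begin{enumerate}
\item The antipode is bijective.
\item Every comodule algebra which is injective as a comodule and has a surjective canonical map is Galois.
\item Every normal basis with a left convolution inverse is convolution invertible.
\item Every cleft extension $B\subseteq A$ splits in the category of right $B$-modules.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is part of \cite[Theorem~I]{Schn}, and (1) $\Rightarrow$ (4) is \cite[Lemma~3.11]{BB}. Lemma~\ref{lem:left} gives (2) $\Rightarrow$ (3) and, together with Theorem~\ref{thm:main}, (3) $\Rightarrow$ (1).

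If (1) fails, form the cleft extension $\Lambda\subseteq\Lambda\#H$ of Section~4 over the algebraic closure of the field. A right $\Lambda$-linear retraction $r$ would give $r(y)ez=1$ in $\Lambda$, by Lemma~\ref{lem:corner}(1). This is impossible, since $ez$ annihilates $U$. So (4) fails.
\end{proof}

The coinvariants constructed in Theorem~\ref{thm:main} are infinite-dimensional. This cannot be avoided.

\begin{proposition}\label{prop:fd}
Let $H$ be any Hopf algebra over a field and $B\subseteq A$ an $H$-extension with $B$ finite-dimensional. The extension is cleft if and only if it has the normal basis property and its canonical map is surjective.
\end{proposition}

\begin{proof}
Necessity follows from Theorem~\ref{thm:BB}. For the converse, let $j$ be a normal basis. It is left invertible by Lemma~\ref{lem:left}. For a finite-dimensional comodule $Y$, the map
\[
Y\odot A\to Y\ot A,\qquad y\odot a\mapsto y_{[0]}\ot j(y_{[1]})a,
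\]
is therefore an injective morphism of Hopf modules, where $H$ coacts on the codomain through $A$ only. By the normal basis property and Lemma~\ref{lem:beta}, the coinvariants on both sides have dimension $\dim Y\cdot\dim B$. So the image contains $Y\ot B$, and the map is bijective. Thus $Y\odot A$ is generated by its coinvariants. Taking the union over the finite-dimensional subcomodules $Y$ of $H$, we obtain condition (3) of Theorem~\ref{thm:cleft}.
\end{proof}

\end{document}
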